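\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nplap}{\Delta_p^{\mathrm N}}

\begin{document}

\title[Mean value properties for non-homogeneous $p$-Laplace problems]{A short proof of the game theoretical mean value properties\\ for non-homogeneous $p$-Laplace problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Teso and Rossi characterized the viscosity solutions of $\Delta_pu=f$, for $p>2$ and continuous $f$ of any sign, by an asymptotic mean value formula. They also showed that the associated dynamic programming principle is well posed, gives the value of a game, and converges to the Dirichlet problem. We give a short proof of all these results. It rests on two one-sided limits for $C^2$ functions, which remove the need to treat critical points and zeros of $f$ separately in the convergence proof. Well-posedness follows from Banach's fixed point theorem.
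\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the results of del Teso and Rossi \cite{dTR} on mean value formulas, dynamic programming and games for the equation
\[
\Delta_pu:=\nabla\cdot(|\nabla u|^{p-2}\nabla u)=f,\qquad p>2.
\]

We start with some background. Away from critical points,
\[
\Delta_p\varphi=|\nabla\varphi|^{p-2}\nplap\varphi,\qquad\text{where}\qquad
\nplap\varphi:=\Delta\varphi+(p-2)\frac{D^2\varphi\,\nabla\varphi\cdot\nabla\varphi}{|\nabla\varphi|^2}.
\]
Manfredi, Parviainen and Rossi \cite{MPR} showed that, with $\beta=(p-2)/(p+d)$ and $\gamma=\sqrt{2(p+d)}$, the average
\[
\M_r[\varphi](x):=\frac\beta2\Big(\sup_{B_{\gamma r}(x)}\varphi+\inf_{B_{\gamma r}(x)}\varphi\Big)+(1-\beta)\fint_{B_{\gamma r}(x)}\varphi
\]
equals $\varphi(x)+r^2\nplap\varphi(x)+o(r^2)$ at such points. It describes one round of tug-of-war with noise \cite{PS,MPR2} and characterizes $p$-harmonic functions. When $f\ne0$, the factor $|\nabla u|^{p-2}$ cannot be cancelled. Del Teso and Lindgren \cite{dTL} found an expansion for $\Delta_p$ itself, but not in the form of an explicit monotone average. The idea of \cite{dTR} is to view the $(p-1)$-th root of $\Delta_p\varphi$ as a geometric mean of $|\nabla\varphi|$ and $\nplap\varphi$, and to write it as an infimum of arithmetic means. This leads to an average $\A^+_\eps$, used where $f>0$, and to its mirror image $\A^-_\eps$, used where $f<0$.

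Our \textbf{main goal} is to prove the theorems of \cite{dTR} for these same operators, in full generality, by a simpler argument.

The idea is visible for $p=3$. With $a=|\nabla\varphi|$ and $b=\nplap\varphi$, we have formally
\[
\frac{\A^+_\eps[\varphi]-\varphi}{\eps^2}\sim\inf_{c>0}\frac{c^{1/2}a+c^{-1/2}b}{2}
=\begin{cases}\sqrt{ab}&\text{if }b\ge0,\\-\infty&\text{if }b<0.\end{cases}
\]
So $\A_\eps^+$ never overestimates the signed square root of $\Delta_3\varphi=ab$, and it is exact when $\Delta_3\varphi>0$. Now suppose that $\Delta_3\varphi<f$. To make $\varphi$ a supersolution of the scheme we need only an upper bound, and $\A^+_\eps$ always provides one. The operator $\A^-_\eps$ is used only where $f\le0$. There $\Delta_3\varphi<0$, so $\A^-_\eps$ is exact.

\subsection*{Main difficulties.}
The two-sided expansion is available only under conditions on the gradient and on the sign of $\Delta_p\varphi$, and the scheme changes across the zeros of $f$. For this reason the convergence proof in \cite{dTR} runs through six cases, several with subcases, and relies on an error estimate for $C^3$ functions. Well-posedness is obtained there from a discrete strong maximum principle, exponential barriers, and a monotone iteration whose convergence must then be shown to be uniform.

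\subsection*{Description of the simplifications.}\ 

\noindent$\bullet$ The two facts above become Proposition \ref{prop:key}. It needs only $C^2$ functions, and it yields the expansion, the mean value characterization and the consistency of the scheme. The $C^3$ estimate is proved because it is part of Theorem \ref{thm:exp}, but nothing else depends on it.

\noindent$\bullet$ One maximum principle, Lemma \ref{lem:max}, gives the uniform bounds, the boundary values and the equation in the limit.

\noindent$\bullet$ A power of the dynamic programming operator is a contraction. This gives existence and uniqueness together, without barriers or a discrete comparison principle.

We also treat the game for $f$ of any sign (the proof in \cite{dTR} is written out for $f\ge0$), and we check that the operators and the strategies are Borel.

\subsection*{Comments on related literature.}
The operators, the game, the statements of Section \ref{sec:main} and Lemma \ref{lem:amgm} are due to del Teso and Rossi \cite{dTR}. Lemma \ref{lem:taylor} is the expansion of \cite{MPR} in a quantitative form; compare \cite{PS,Lew}. We prove both lemmas here.

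Two recent papers are close to this one. Del Teso, Fuertes Mor\'an and Rossi \cite{dTFR} use the dichotomy between $b\ge0$ and $b<0$ to build a different average from truncations of $\A^\pm_\eps$. That average has a two-sided expansion at every point, and they apply it to a parabolic equation. We keep the original scheme and observe that one-sided information is enough. Del Teso, Rossi and Ruiz-Cases \cite{dTRR}, following Liu and Schikorra \cite{LS}, develop a general theory of possibly non-measurable solutions of dynamic programming principles, with consistency as a hypothesis. The comparison with strict supersolutions in Lemma \ref{lem:max} is their device, used here locally.

The passage to the limit follows Barles and Souganidis \cite{BS}; see \cite{dTMP} for $f=0$. Contraction after several steps is classical in dynamic programming \cite{De,BT}. The verification argument for the game, and the choice of moves from a countable set, follow \cite{PSSW,LPS}. Like \cite{dTR}, we use the known comparison principle for the limit equation. For completeness, Appendix \ref{app:visc} derives it from results of Julin and Juutinen \cite{JJ}, which are our only input beyond textbook facts.

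\subsection*{Organization of the paper.}
Section \ref{sec:main} states the results. Section \ref{sec:exp} treats the expansions and the mean value property, Section \ref{sec:dpp} the dynamic programming principle, and Section \ref{sec:game} the game. The appendices contain an elementary inequality and the facts on viscosity solutions.

\subsection*{Notations.}
Throughout, $d\ge1$, $p>2$, $\alpha:=(p-2)/(p-1)$ and $J_p(t):=\operatorname{sign}(t)|t|^{1/(p-1)}$. Balls are open, matrices carry the operator norm, and $C$ denotes constants depending only on $p$ and $d$. For $\varphi\in C^2$, the function $\Delta_p\varphi$ is continuous and vanishes at critical points.

\section{Main results}\label{sec:main}

\subsection{Asymptotic expansions and mean value properties}
For $0<\eps\le1$ put
\[
m:=\eps^{\frac2{2+\alpha}},\qquad M:=\eps^{-\frac2{2-\alpha}},\qquad\text{and, for }c\in[m,M],\qquad
\rho:=\eps^2c^{1-\alpha},\qquad r:=\eps c^{-\alpha/2}.
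\]
(For $\eps>1$ the interval $[m,M]$ is empty.) For a bounded Borel function $\varphi$ define
\begin{gather*}
F[\varphi](x,c):=\alpha\sup_{B_\rho(x)}\varphi+(1-\alpha)\M_r[\varphi](x),\qquad
\A^+_\eps[\varphi](x):=\inf_{c\in[m,M]}F[\varphi](x,c),\\
\A^-_\eps[\varphi](x):=-\A^+_\eps[-\varphi](x)=\sup_{c\in[m,M]}\Big\{\alpha\inf_{B_\rho(x)}\varphi+(1-\alpha)\M_r[\varphi](x)\Big\}.
\end{gather*}
These operators are monotone and commute with adding constants. Since $\eps^2=M^{\alpha-2}=m^{2+\alpha}$,
\begin{equation}\label{eq:radii}
\rho\le M^{-1}\le m,\qquad r\le m,\qquad c^{1-\alpha}\rho\le M^{-\alpha}=\eps^{\frac{2(p-2)}p},\qquad c^{-\alpha}r\le m^{1-\alpha}=\eps^{\frac2{3p-4}}.
\end{equation}
In particular, $\A^\pm_\eps[\varphi](x)$ depends only on the values of $\varphi$ in $B_{\gamma m}(x)$.

\begin{theorem}\label{thm:exp}
Let $\varphi\in C^2(B_{\eps_0}(x))$, $\eps_0\in(0,1)$, with $\nabla\varphi(x)\ne0$. Let $\A_\eps$ be $\A^+_\eps$ if $\Delta_p\varphi(x)>0$, $\A^-_\eps$ if $\Delta_p\varphi(x)<0$, and either of them if $\Delta_p\varphi(x)=0$. Write
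\[
\A_\eps[\varphi](x)=\varphi(x)+\eps^2J_p(\Delta_p\varphi(x))+\eps^2E(\varphi,\eps).
\]
\begin{enumerate}[\rm(a)]
\item These quantities are well defined when $\gamma m<\eps_0$, hence for all small $\eps$.
\item If $\Delta_p\varphi(x)\ne0$, then $E(\varphi,\eps)\to0$ as $\eps\to0^+$.
\item If $\varphi\in C^3(B_{\eps_0}(x))$ and $\gamma m<\eps_0$, then
\[
|E(\varphi,\eps)|\le C|D^2\varphi(x)|\,\eps^{\frac{2(p-2)}p}
+C\Big(|\nabla\varphi(x)|+\|D^3\varphi\|_{L^\infty(B_{\gamma m}(x))}+\frac{|D^2\varphi(x)|^2}{|\nabla\varphi(x)|}\Big)\eps^{\frac2{3p-4}}.
\]
\end{enumerate}
\end{theorem}

For $\eps$ below some $\bar\eps$, the norm of $D^3\varphi$ in (c) is at most $|D^3\varphi(x)|+|\nabla\varphi(x)|$. So (c) implies the bound as stated in \cite{dTR}, with sup norms over $B_{\bar\eps}(x)$.

\begin{theorem}\label{thm:smooth}
Let $\varphi$ be $C^2$ near $x$ and let $f(x)\ge0$. If $f(x)=0$, assume that $\Delta_p\varphi(x)\ne0$. Then $\Delta_p\varphi(x)\le f(x)$ if and only if
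\[
\A^+_\eps[\varphi](x)\le\varphi(x)+\eps^2J_p(f(x))+o(\eps^2)\quad\text{as }\eps\to0^+,
\]
and likewise with both inequalities reversed. For $f(x)\le0$ the same holds with $\A^-_\eps$.
\end{theorem}

Given an open set $\Omega$ and $f\in C(\Omega)$, let $\Omega^+$ be either $\{x\in\Omega:f(x)\ge0\}$ or $\{x\in\Omega:f(x)>0\}$. Set
\[
\A_\eps[\varphi;f]:=\A^+_\eps[\varphi]\ \text{ in }\Omega^+,\qquad \A_\eps[\varphi;f]:=\A^-_\eps[\varphi]\ \text{ in }\Omega\setminus\Omega^+.
\]
All results hold for both choices of $\Omega^+$. Changing the sign of the unknown and of the data exchanges the two choices, and this is what we mean by \emph{symmetry}. The viscosity notions are recalled in Appendix \ref{app:visc}.

\begin{corollary}\label{cor:amvp}
A function $u$ is a viscosity solution of $\Delta_pu=f$ in $\Omega$ if and only if it is a viscosity solution of
\[
u=\A_\eps[u;f]-\eps^2J_p(f)+o(\eps^2)\quad\text{in }\Omega.
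\]
\end{corollary}

\subsection{The dynamic programming principle and the game}
Assume now that $\Omega\subset\R^d$ is a bounded domain, $f\in C(\overline\Omega)$ and $g\in C_{\mathrm b}(\R^d\setminus\Omega)$. Assume also the exterior ball condition: each $x_0\in\partial\Omega$ has a ball with $\overline{B_R(z)}\cap\overline\Omega=\{x_0\}$.

\begin{theorem}\label{thm:dpp}
For every $\eps\in(0,1]$ there is a unique bounded Borel function $u_\eps$ with
\begin{equation}\label{eq:dpp}
u_\eps=\A_\eps[u_\eps;f]-\eps^2J_p(f)\ \text{ in }\Omega,\qquad u_\eps=g\ \text{ in }\R^d\setminus\Omega.
\end{equation}
As $\eps\to0^+$, $u_\eps$ converges uniformly in $\overline\Omega$ to the unique viscosity solution of $\Delta_pu=f$ in $\Omega$, $u=g$ on $\partial\Omega$.
\end{theorem}

The game of \cite{dTR} produces positions $X_0,X_1,\dots$ by the following rules.
\begin{enumerate}[(i)]
\item If $X_k\in\Omega^+$, Player II announces $c\in[m,M]$, and with probability $\alpha$ Player I picks $X_{k+1}\in B_\rho(X_k)$. If $X_k\in\Omega\setminus\Omega^+$, these two roles are exchanged.
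\item With the remaining probability $1-\alpha$, the next position lies in $B_{\gamma r}(X_k)$. Each player gets to pick it with probability $\beta/2$, and with probability $1-\beta$ it is drawn uniformly.
\item At the first time $\tau$ with $X_\tau\notin\Omega$, Player II pays Player I the amount
$\Pi:=g(X_\tau)-\eps^2\sum_{k<\tau}J_p(f(X_k))$.
\end{enumerate}
Strategies $S_{\rm I}$, $S_{\rm II}$ are Borel functions of the history, which includes the announced values of $c$.

\begin{theorem}\label{thm:game}
The game has a value, equal to $u_\eps$. That is, for every starting point $X_0=x$,
\[
\sup_{S_{\rm I}}\inf_{S_{\rm II}}\E[\Pi]=\inf_{S_{\rm II}}\sup_{S_{\rm I}}\E[\Pi]=u_\eps(x).
\]
\end{theorem}

\section{Asymptotic expansions and mean value properties}\label{sec:exp}

\subsection{Expansions for $C^2$ functions}
Put $\Phi_c(a,b):=\alpha c^{1-\alpha}a+(1-\alpha)c^{-\alpha}b$ and
\[
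a_\rho:=\frac{\sup_{B_\rho(x)}\varphi-\varphi(x)}{\rho},\qquad b_r:=\frac{\M_r[\varphi](x)-\varphi(x)}{r^2}.
\]
By the definition of $\rho$ and $r$,
\begin{equation}\label{eq:Q}
Q_\eps(x):=\frac{\A^+_\eps[\varphi](x)-\varphi(x)}{\eps^2}=\inf_{c\in[m,M]}\Phi_c(a_\rho,b_r).
\end{equation}

\begin{lemma}\label{lem:taylor}
Let $\varphi$ be $C^2$ near $\overline{B_{\gamma m}(x)}$. Put $\xi=\nabla\varphi(x)$, $H=D^2\varphi(x)$ and $\omega(s)=\sup_{B_s(x)}|D^2\varphi-H|$. Then
\[
\big|a_\rho-|\xi|\big|\le\rho\,(|H|+\omega(\rho)),\qquad |b_r|\le\gamma^2(|H|+\omega(\gamma r)),
\]
and, if $\xi\ne0$,
\[
|b_r-\nplap\varphi(x)|\le C\big(\omega(\gamma r)+r|H|^2/|\xi|\big).
\]
\end{lemma}

\begin{proof}
Take $x=0$ and $\varphi(0)=0$. On $B_s$, the function $\varphi$ is within $s^2(|H|+\omega(s))$ of $\xi\cdot y$, and within $s^2\omega(s)$ of $P(y):=\xi\cdot y+\frac12Hy\cdot y$. This gives the first two bounds and reduces the third to $\varphi=P$.

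Let $s=\gamma r$ and $e=\xi/|\xi|$. For $|y|\le s$, the vector $z=y-se$ satisfies $|z|^2\le-2s\,z\cdot e$. Hence
\[
P(y)-P(se)=\xi\cdot z+\tfrac12Hz\cdot(y+se)\le-\frac{|\xi||z|^2}{2s}+s|H||z|\le\frac{s^3|H|^2}{2|\xi|}.
\]
The same applies to $-P$. So, up to this error, $\sup_{B_s}P=P(se)$ and $\inf_{B_s}P=P(-se)$. It remains to note that
\[
\frac\beta2\big(P(se)+P(-se)\big)+(1-\beta)\fint_{B_s}P
=\frac{s^2}2\Big(\beta He\cdot e+\frac{1-\beta}{d+2}\operatorname{tr}H\Big)=r^2\nplap\varphi(0).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:key}
Let $\varphi$ be $C^2$ near $x_0$ and let $L:=J_p(\Delta_p\varphi(x_0))$. As $(\eps,x)\to(0^+,x_0)$:
\begin{enumerate}[\rm(i)]
\item $\limsup Q_\eps(x)\le L$;
\item if $L>0$, then $Q_\eps(x)\to L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a=|\nabla\varphi(x_0)|$. Let $b=\nplap\varphi(x_0)$ if $a>0$, and $b=\gamma^2|D^2\varphi(x_0)|$ if $a=0$. By Lemma \ref{lem:taylor} and \eqref{eq:radii}, uniformly in $c\in[m,M]$, we have $a_\rho=a+o(1)$ and $b_r\le b+o(1)$. If $a>0$, we have $b_r=b+o(1)$.

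(i) A fixed $c>0$ lies in $[m,M]$ for small $\eps$, so $\limsup Q_\eps(x)\le\Phi_c(a,b)$. The infimum of the right side over $c>0$ is $-\infty$ if $b<0$. If $b\ge0$, it is $a^\alpha b^{1-\alpha}=L$, by Lemma \ref{lem:amgm}.

(ii) Here $a,b>0$. The arithmetic-geometric mean inequality gives $\Phi_c(a_\rho,b_r)\ge a_\rho^\alpha b_r^{1-\alpha}=L+o(1)$, uniformly in $c$. Now use (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}(a) and (b)]
Part (a) follows from \eqref{eq:radii}. Part (b) is Proposition \ref{prop:key}(ii), applied to $\varphi$ or to $-\varphi$.
\end{proof}

\subsection{The error estimate for $C^3$ functions}

\begin{proof}[Proof of Theorem \ref{thm:exp}(c)]
By symmetry we may assume that $\A_\eps=\A_\eps^+$, so that $b:=\nplap\varphi(x)\ge0$. Let $N=\|D^3\varphi\|_{L^\infty(B_{\gamma m}(x))}$. Then $\omega(s)\le CNs$ in Lemma \ref{lem:taylor}. By that lemma, \eqref{eq:radii} and $\rho\le m\le m^{1-\alpha}$,
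\[
|\Phi_c(a_\rho,b_r)-\Phi_c(|\xi|,b)|\le|H|M^{-\alpha}+C\big(N+|H|^2/|\xi|\big)m^{1-\alpha}\qquad\text{for all }c\in[m,M].
\]
By Lemma \ref{lem:amgm}, $\min_{c\in[m,M]}\Phi_c(|\xi|,b)$ is within $|\xi|m^{1-\alpha}+bM^{-\alpha}$ of $J_p(\Delta_p\varphi(x))$. Since $b\le C|H|$, the claim follows from \eqref{eq:Q} and \eqref{eq:radii}.
\end{proof}

\subsection{Characterization of viscosity solutions}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
By symmetry assume $f(x)\ge0$, and let $L=J_p(\Delta_p\varphi(x))$. If $L>0$, then $Q_\eps(x)\to L$ and both equivalences are clear. If $L\le0$, the hypothesis gives $L<J_p(f(x))$, and $\limsup Q_\eps(x)\le L$. So both statements with $\le$ are true, and both statements with $\ge$ are false.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:amvp}]
For a test function admitted by the mean value formula, the two required inequalities are equivalent by Theorem \ref{thm:smooth}. Any other smooth test function has $\Delta_p\varphi(x_0)=0=f(x_0)$, so it imposes no condition in the equation.
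\end{proof}

\section{The dynamic programming principle}\label{sec:dpp}

\subsection{Existence and uniqueness}
Fix $\eps\in(0,1]$.

\begin{lemma}\label{lem:borel}
If $u$ is bounded and Borel, then $\{(x,c):F[u](x,c)<t\}$ is $\sigma$-compact for every $t\in\R$. Consequently $\A_\eps^\pm[u]$ are Borel.
\end{lemma}

\begin{proof}
As functions of the center and radius of an open ball, the supremum of $u$ is lower semicontinuous, its infimum is upper semicontinuous, and its mean is continuous. So $F[u]=F_1+F_2$, with $F_1$ lower and $F_2$ upper semicontinuous. The set
\[
\{F[u]<t\}=\bigcup_{s\in\mathbb Q}\{F_1\le s\}\cap\{F_2<t-s\}
\]
is therefore $\sigma$-compact, and so is its projection $\{\A^+_\eps[u]<t\}$.
\end{proof}

The noise pushes in the direction $e_1$ with a probability that no choice of $c$ can make small. To quantify this, let
\begin{equation}\label{eq:hq}
h:=\tfrac12\gamma\eps M^{-\alpha/2},\qquad q:=(1-\alpha)(1-\beta)\frac{|\{y\in B_1:y\cdot e_1\ge\frac12\}|}{|B_1|}\in(0,1).
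\end{equation}
Then $\gamma r/2\ge h$ for all $c\in[m,M]$. After a translation, $\Omega\subset\{0<x\cdot e_1<nh\}$ for some integer $n$.

\begin{proof}[Proof of existence and uniqueness in Theorem \ref{thm:dpp}]
The bounded Borel functions equal to $g$ outside $\Omega$ form a complete metric space under the sup norm $\|\cdot\|$. Define $Tu=\A_\eps[u;f]-\eps^2J_p(f)$ in $\Omega$, and $Tu=g$ outside. By Lemma \ref{lem:borel}, $T$ maps this space into itself.

For every $c$, the part of the integral in $F$ over $\{y:(y-x)\cdot e_1\ge\gamma r/2\}$ has weight $q$. Bounding all other contributions by the sup norm, we get
\[
|Tu-Tv|(x)\le(1-q)\|u-v\|+q\sup\{|u-v|(y):y\cdot e_1\ge x\cdot e_1+h\}.
\]
In particular $\|Tu-Tv\|\le\|u-v\|$. Since $u=v$ on $\{x\cdot e_1\ge nh\}$, induction on $k$ gives
\[
|T^ku-T^kv|\le(1-q^k)\|u-v\|\quad\text{on }\{x\cdot e_1\ge(n-k)h\}.
\]
Thus $T^n$ is a contraction, and $T$ has exactly one fixed point.
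\end{proof}

\subsection{Convergence as $\eps\to0^+$}

\begin{lemma}\label{lem:max}
Let $V\subset\Omega$ be open, and let $\varphi$ be $C^2$ near $\overline V$ with $\Delta_p\varphi<f$ on $\overline V$. Then, for all small $\eps$,
\[
\sup_V(u_\eps-\varphi)\le\sup_{\Gamma_\eps}(u_\eps-\varphi),\qquad\text{where }\Gamma_\eps:=\{y\notin V:\operatorname{dist}(y,\partial V)\le\gamma m\}.
\]
\end{lemma}

\begin{proof}
For every $x_0\in\overline V$ we claim that
\[
\limsup_{\eps\to0^+,\ V\ni x\to x_0}\frac{\A_\eps[\varphi;f](x)-\varphi(x)}{\eps^2}\le J_p(\Delta_p\varphi(x_0))<J_p(f(x_0)).
\]
Along points of $\Omega^+$ this is Proposition \ref{prop:key}(i). If points of $V\setminus\Omega^+$ accumulate at $x_0$, then $\Delta_p\varphi(x_0)<f(x_0)\le0$, and along them we apply Proposition \ref{prop:key}(ii) to $-\varphi$. This proves the claim.

By compactness of $\overline V$, there is $\delta>0$ such that $\A_\eps[\varphi;f]-\eps^2J_p(f)\le\varphi-\delta\eps^2$ in $V$ for all small $\eps$. Let $S=\sup_{V\cup\Gamma_\eps}(u_\eps-\varphi)$, which is finite. By \eqref{eq:dpp} and monotonicity,
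\[
u_\eps\le\A_\eps[\varphi;f]+S-\eps^2J_p(f)\le\varphi+S-\delta\eps^2\quad\text{in }V.
\]
So the supremum over $V$ is less than $S$, and $S$ is the supremum over $\Gamma_\eps$.
\end{proof}

\begin{proof}[Proof of convergence in Theorem \ref{thm:dpp}]
For $x\in\overline\Omega$, let $\overline u(x)$ and $\underline u(x)$ be the upper and lower limits of $u_\eps(y)$ as $\eps\to0^+$ and $\overline\Omega\ni y\to x$. They are upper and lower semicontinuous, respectively.

\textbf{Step 1: Bounds and boundary values.} Fix $\eta>0$ and $x_0\in\partial\Omega$, with exterior ball $B_R(z)$. The function $\psi(x)=R^{-d}-|x-z|^{-d}$ vanishes at $x_0$ and is positive on the rest of $\overline\Omega$. It has no critical points, and
\[
\nplap\psi=d\big(d-1-(p-1)(d+1)\big)|x-z|^{-d-2}<0.
\]
So for large $K$, the function $\varphi=g(x_0)+\eta+K\psi$ satisfies $\Delta_p\varphi<f$ on $\overline\Omega$ and $\varphi>g$ on $\partial\Omega$. Take $V=\Omega$. By continuity, $\varphi\ge g$ on $\Gamma_\eps$ for small $\eps$, and Lemma \ref{lem:max} gives $u_\eps\le\varphi$ on $\overline\Omega$. Hence $\overline u$ is bounded above and $\overline u(x_0)\le g(x_0)+\eta$. By symmetry, $\overline u$ and $\underline u$ are bounded, and both equal $g$ on $\partial\Omega$.

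\textbf{Step 2: The equation.} Suppose that $\varphi\in C^2$, that $\overline u-\varphi$ has a local maximum at $x_0\in\Omega$, and that $\Delta_p\varphi(x_0)<f(x_0)$. Adding $|x-x_0|^4$ to $\varphi$ makes the maximum strict. Apply Lemma \ref{lem:max} in a small ball $V$ centered at $x_0$ and let $\eps\to0^+$. We get
\[
(\overline u-\varphi)(x_0)\le\max_{\partial V}(\overline u-\varphi),
\]
a contradiction. So $\overline u$ is a viscosity subsolution. By symmetry, $\underline u$ is a viscosity supersolution.

\textbf{Step 3: Conclusion.} The comparison principle (Proposition \ref{prop:comp}) gives $\overline u\le\underline u$. So $u:=\overline u=\underline u$ is a viscosity solution, and it is unique by the same principle. Equality of the two limits on the compact set $\overline\Omega$ means that $u_\eps\to u$ uniformly.
\end{proof}

\section{The associated game}\label{sec:game}

\begin{proof}[Proof of Theorem \ref{thm:game}]
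Write $u=u_\eps$, and recall $h$, $q$ and $n$ from Section \ref{sec:dpp}. Whatever the players do, each round increases $X_k\cdot e_1$ by at least $h$ with conditional probability at least $q$. Any $n$ consecutive such rounds end the game. Hence $\E[\tau]\le nq^{-n}$ for all strategies.

\textbf{Step 1: A strategy for Player II.} Fix $\delta>0$. At $x\in\Omega^+$, Player II announces a $c$ with $F[u](x,c)<\A^+_\eps[u](x)+\delta$. When he has to pick a point in a ball $B$, he picks one where $u<\inf_Bu+\delta$.

Both choices can be made Borel. For the first, use Lemma \ref{lem:borel} to write each set $\{F[u]<t\}$, $t\in\mathbb Q$, as a countable union of compact sets $K$, and enumerate the pairs $(t,K)$. Take the first pair with $t<\A^+_\eps[u](x)+\delta$ and $K_x:=\{c:(x,c)\in K\}\ne\emptyset$. Then announce $\min K_x$, which is lower semicontinuous in $x$. For the second, fix a sequence $(y_j,u(y_j))$ that is dense in the graph of $u$, and take the first $y_j\in B$ with $u(y_j)<\inf_Bu+\delta$.

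\textbf{Step 2: Verification.} Any point picked by Player I gives $u$ a value at most its supremum over the ball. Let $\mathcal F_k$ be the history up to $X_k$. On $\{k<\tau\}$, both for $X_k\in\Omega^+$ and for $X_k\notin\Omega^+$, the rules give
\[
\E[u(X_{k+1})\mid\mathcal F_k]\le\A_\eps[u;f](X_k)+2\delta=u(X_k)+\eps^2J_p(f(X_k))+2\delta.
\]
Multiply by the indicator of $\{k<\tau\}$, take expectations and sum over $k$. This is legitimate because $u$ and $f$ are bounded and $\E[\tau]<\infty$. We obtain $\E[\Pi]\le u(x)+2\delta nq^{-n}$ against every $S_{\rm I}$. Letting $\delta\to0$ gives $\inf\sup\E[\Pi]\le u(x)$. By symmetry $\sup\inf\E[\Pi]\ge u(x)$, and $\sup\inf\le\inf\sup$ always holds.
\end{proof}

\appendix

\section{Geometric and arithmetic means}

\begin{lemma}\label{lem:amgm}
For $a,b\ge0$ and any $0<m\le M<\infty$,
\[
0\le\min_{c\in[m,M]}\Phi_c(a,b)-a^\alpha b^{1-\alpha}\le am^{1-\alpha}+bM^{-\alpha}.
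\]
In particular, $\inf_{c>0}\Phi_c(a,b)=a^\alpha b^{1-\alpha}$.
\end{lemma}

\begin{proof}
The lower bound is the weighted arithmetic-geometric mean inequality. For the upper bound we may assume $a,b>0$, by continuity. Let $c$ be the point of $[m,M]$ nearest to $b/a$. Then $\min\{b/a,M\}\le c\le\max\{b/a,m\}$, so
\[
c^{1-\alpha}a\le a^\alpha b^{1-\alpha}+am^{1-\alpha},\qquad c^{-\alpha}b\le a^\alpha b^{1-\alpha}+bM^{-\alpha}.
\]
Add these with weights $\alpha$ and $1-\alpha$.
\end{proof}

\section{Viscosity solutions}\label{app:visc}

\subsection{Definitions}
A bounded upper semicontinuous function $u$ is a \emph{viscosity subsolution} of $\Delta_pu=f$ if $\Delta_p\varphi(x_0)\ge f(x_0)$ whenever $\varphi\in C^2$ and $u-\varphi$ has a local maximum at $x_0$. It suffices to test with $\varphi\in C^\infty$: replace $\varphi$ by its second order Taylor polynomial plus $\delta|x-x_0|^2$, and let $\delta\to0^+$. The definition in \cite{dTR} omits the tests with $\nabla\varphi(x_0)=0$ and $f(x_0)=0$, for which the inequality is automatic.

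Following \cite{dTR}, $u$ is a \emph{viscosity subsolution of the mean value formula} if
\[
\A_\eps[\varphi;f](x_0)\ge\varphi(x_0)+\eps^2J_p(f(x_0))+o(\eps^2)
\]
for every $\varphi\in C^\infty$ such that $u-\varphi$ has a local maximum at $x_0$, with the restriction that $\Delta_p\varphi(x_0)\ne0$ (hence $\nabla\varphi(x_0)\ne0$) if $f(x_0)=0$.

Supersolutions are defined with lower semicontinuity, local minima and reversed inequalities. A solution is both a subsolution and a supersolution.

\subsection{Comparison for the limit equation}
The following principle is known, and \cite{dTR} uses it without proof. We recall how it follows for semicontinuous functions, by Stampacchia's truncation method.

\begin{proposition}\label{prop:comp}
Let $\Omega$ be bounded and $f\in C(\overline\Omega)$. Let $v$ and $-w$ be bounded and upper semicontinuous on $\overline\Omega$. If $v$ is a viscosity subsolution and $w$ a viscosity supersolution of $\Delta_pu=f$ in $\Omega$, and $v\le w$ on $\partial\Omega$, then $v\le w$ in $\Omega$.
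\end{proposition}

\begin{proof}
We use \cite[Lemma A.1 and Theorem 3.2]{JJ}. The Lipschitz functions $w_\lambda(x)=\inf_{y\in\Omega}\{w(y)+|x-y|^2/(2\lambda)\}$ increase to $w$ as $\lambda\downarrow0$. In each open $U\Subset\Omega$, for small $\lambda$, they satisfy $\Delta_pw_\lambda\le f+\eta_\lambda$ in the weak sense, with positive constants $\eta_\lambda\to0$. Likewise $v^\lambda:=-(-v)_\lambda$ decreases to $v$, and $\Delta_pv^\lambda\ge f-\eta_\lambda$ weakly in $U$.

Fix $k_0>0$, and choose $U$ containing the compact set $\{v-w\ge k_0\}$. By monotonicity and compactness, $v^\lambda-w_\lambda<k_0$ on $\partial U$ for small $\lambda$. For $k\ge k_0$, test both inequalities in $U$ with $z_k=(v^\lambda-w_\lambda-k)_+$ and subtract. This gives $\int_U|\nabla z_k|^p\le C\eta_\lambda\int_Uz_k$.

Let $I(k)=\int_Uz_k$ and $\mu(k)=|U\cap\{z_k>0\}|$. The Sobolev and H\"older inequalities give $I\le C\mu^{1+1/d-1/p}\|\nabla z_k\|_{L^p(U)}$, and therefore
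\[
I\le C\eta_\lambda^{1/(p-1)}\mu^{1+\theta},\qquad\theta=\frac p{d(p-1)}.
\]
Since $\mu=-I'$ almost everywhere and $\mu\le|\Omega|$, integrating this differential inequality shows that $I$ vanishes at $k=k_0+C|\Omega|^\theta\eta_\lambda^{1/(p-1)}$. For this $k$ we get $v-w\le v^\lambda-w_\lambda\le k$ in $U$. Let $\lambda\to0$, and then $k_0\to0$.
\end{proof}

\end{document}
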